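\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
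\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ev}[1]{\langle #1\rangle}

\title[The Optimal Regularity of Kadison Transitivity]{The Optimal Modulus of Continuity in the Kadison Transitivity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\cH,\pi)$ be a nonzero irreducible representation of a $C^*$-algebra $\fA$. Spiegel, Moreno, Qi, Hermele, Beaudry and Pflaum showed that a solution $A\in\fA$ of the equations $\pi(A)x_i=y_i$, $i=1,\dots,n$, can be chosen continuously in the data. We prove that it can be chosen with local modulus of continuity $t\sqrt{\log\log(1/t)}$ whenever $\dim\cH<\aleph_\omega$, and likewise for self-adjoint and unitary solutions. If $\pi(\fA)$ contains no nonzero compact operator, this modulus is optimal on every nonempty open set of data, and no choice of solutions is differentiable anywhere. Otherwise, for separable $\cH$, there is a real analytic choice. The bound on the dimension is sharp: from $\aleph_\omega$ on, even local uniform continuity can fail. It follows that the left kernel of a pure state of a separable $C^*$-algebra is complemented exactly when the image of the GNS representation contains the compact operators, which answers a question of the same authors.
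\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The goal of this paper is to determine how regularly the operator produced by the Kadison transitivity theorem can depend on the vectors it is required to move. Let $(\cH,\pi)$ be a nonzero irreducible representation of a $C^*$-algebra $\fA$. Denote by $X$ the set of all $(\x,\y)\in\cH^n\times\cH^n$ with $x_1,\dots,x_n$ linearly independent, and by $X_\sa$ and $X_\un$ the subsets on which some self-adjoint, respectively unitary, operator sends each $x_i$ to $y_i$. By a \emph{selection} we mean a map $A$ from a subset of $X$ to $\fA$ such that
\[
\pi(A(\x,\y))x_i=y_i\quad\text{for } i=1,\dots,n .
\]
Kadison's theorem \cite{Kadison} says that selections exist. Motivated by parametrized quantum systems, Spiegel, Moreno, Qi, Hermele, Beaudry and Pflaum proved that there are continuous selections $X\to\fA$ and $X_\sa\to\fA_\sa$, as well as continuous unitary selections near each point of $X_\un$ \cite[Thms.~3.5 \& 3.11]{SMQ}. They left open whether there is a smooth version \cite[Introduction]{SMQ}, and whether the Gelfand ideal $\fN_\omega=\{A:\omega(A^*A)=0\}$ of a pure state $\omega$ always has a closed complement \cite[Rem.~3.6]{SMQ}.

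Their proof rests on Michael's selection theorem, which gives no modulus of continuity. The refinements that we know of control a selection only at special points. For $n=1$ and unit vectors with $\ev{x,y}>0$, Spiegel and Pflaum \cite[\S3]{SP} obtain a continuous unitary selection with $\norm{1-U(x,y)}=\norm{x-y}$. For $n=1$ and fixed $x$, Messerschmidt's form of the Bartle--Graves theorem \cite{Messerschmidt} gives a continuous selection which is pointwise Lipschitz on a dense meager set.

To state our result, let $m_f(t)=\sup\{\norm{f(z)-f(z')}:\norm{z-z'}\le t\}$ be the modulus of continuity of a map $f$, and put
\[
\varpi(t)=t\sqrt{\log\log(16+1/t)}\qquad(t>0).
\]
We call $f$ \emph{$\varpi$-continuous} if $m_f\le c\,\varpi$ for some constant $c$. Such a map is locally H\"older continuous of every exponent less than one.

\begin{thm*}[Optimal Kadison Transitivity]
Let $(\cH,\pi)$ be a nonzero irreducible representation of a $C^*$-algebra $\fA$, and let $n\le\dim\cH$ be a positive integer.
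\begin{enumerate}[{\rm (i)}]
\item If $\dim\cH<\aleph_\omega$, in particular if $\cH$ is separable, there are locally $\varpi$-continuous selections $X\to\fA$ and $X_\sa\to\fA_\sa$. For unital $\fA$ there are also locally $\varpi$-continuous unitary selections, on all of $X_\un$ if $\cH$ is infinite-dimensional, and near any given point of $X_\un$ otherwise.
\item If $\pi(\fA)$ contains no nonzero compact operator, then every selection $A$ on a nonempty open subset of $X$, $X_\sa$ or $X_\un$ is nowhere differentiable and satisfies
\[
\liminf_{t\to0}\,m_A(t)/\varpi(t)>0 .
\]
\item If $\pi(\fA)$ contains a nonzero compact operator and $\cH$ is separable, then the selections in {\rm(i)} can be taken real analytic.
\item For every cardinal $\kappa\ge\aleph_\omega$ there is an example with $\fA$ simple and $\dim\cH=\kappa$ in which no selection on a nonempty open subset of $X$, $X_\sa$ or $X_\un$ is uniformly continuous.
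\end{enumerate}
\end{thm*}

On a separable Hilbert space there are thus just two possibilities: either the data can be followed analytically, or the best modulus is $\varpi$. The second occurs in every irreducible representation of a UHF algebra, and hence for infinite quantum spin systems. For separable $\cH$ and normalized data, the constants for $X$ and $X_\sa$ in (i) are absolute; they depend neither on $\fA$ nor on $n$.

After fixing notation in \S\ref{sec:prelim}, we prove (i) in \S\ref{sec:construction} as Theorems \ref{thm:upper} and \ref{thm:unitary}. The plan of assembling a uniformly continuous section of a quotient map from linear sections over finite-dimensional subspaces comes from nonlinear Banach space theory; see Kalton \cite{Kalton}. We construct linear pieces such that any $K$ of them, taken along a chain of subspaces, add up like orthogonal vectors up to a factor $\sqrt{\log K}$. We then cut a vector at random into pieces of sizes about $2^{-k}$. Only $K\approx\log(1/t)$ of these matter at distance $t$, and this accounts for the iterated logarithm.

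In \S\ref{sec:obstructions} we prove (ii) and (iv) as Theorems \ref{thm:lower} and \ref{thm:large}. A computation with a renewal process shows that the factor $\sqrt{\log K}$ cannot be avoided on a chain of $K$ spins, and Glimm's lemma places an approximate copy of such a chain in any irreducible representation without compact operators. In \S\ref{sec:smooth} we prove (iii) and settle the question about Gelfand ideals.

\begin{cor*}
If $\omega$ is a pure state of a separable $C^*$-algebra $\fA$, then $\fN_\omega$ has a closed complement if and only if $\pi_\omega(\fA)$ contains the compact operators. This holds for all pure states if and only if $\fA$ is of type~I.
\end{cor*}

An uncomplemented two-sided ideal in a separable $C^*$-algebra was recently constructed by Zhao and Dong \cite{ZD}. The phenomenon here is one-sided, and it is already present in simple nuclear algebras. We close by showing that two of the topological bundles of \cite{SMQ} have no differentiable local trivializations when $\fA$ is simple, unital and infinite-dimensional.

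\section{Background on Kadison transitivity}\label{sec:prelim}

\subsection{Notational preliminaries}
Throughout, $(\cH,\pi)$ is a nonzero irreducible representation of $\fA$, and $1\le n\le\dim\cH$. We extend $\pi$ to $\tilde\fA$, which is $\fA$ in the unital case and the unitization otherwise. The bounded and the compact operators are denoted by $\fB(\cH)$ and $\fK(\cH)$. Inner products are conjugate linear in the first slot, and differentiability is meant in the real Fr\'echet sense.

We regard $\x\in\cH^n$ as the operator $\bbC^n\to\cH$ with columns $x_i$. Its operator norm $\norm{\x}$ is at most its Hilbert--Schmidt norm $\norm{\x}_2=(\sum\norm{x_i}^2)^{1/2}$. Distances in $\cH^n$ and $\cH^{2n}$ always refer to the latter. In this notation a selection satisfies $\pi(A(\x,\y))\x=\y$, and
\[
X_\sa=\{(\x,\y)\in X:\x^*\y=\y^*\x\},\qquad X_\un=\{(\x,\y)\in X:\x^*\x=\y^*\y\}.
\]
These are regular level sets of polynomial maps from the open set $X$ to the skew-hermitian and the hermitian matrices, respectively, so they are real analytic manifolds.

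The function $\varpi$ is increasing, $\varpi(t)\ge t$, and $\varpi(Lt)\le L\varpi(t)$ for $L\ge1$. Hence the class of bounded $\varpi$-continuous maps into $\tilde\fA$ is stable under sums, products, adjoints, precomposition with Lipschitz maps, and passage to a bounded pointwise inverse. In each case the new constants are controlled by the old ones.

\subsection{Transitivity with norm bounds}
We use Kadison's theorem in the following form.

\begin{thm}[{\cite{Kadison}, \cite[Thm.~2.7.5]{Pedersen}, \cite[Thm.~3.4]{SMQ}}]\label{thm:kadison}
Given $T\in\fB(\cH)$ and a finite-dimensional subspace $\cL\subset\cH$, some $A\in\fA$ with $\norm{A}\le\norm{T}$ satisfies $\pi(A)|_\cL=T|_\cL$. If $\fA$ is unital and $T$ is unitary, then $A$ can be taken unitary.
\end{thm}

\begin{lem}\label{lem:row}
Let $\Omega\in\cH$ be a unit vector and let $e_1,\dots,e_m\in\cH$ be orthonormal. There is a row $(w_1,\dots,w_m)\in M_{1,m}(\fA)$ of norm at most one with $\pi(w_i)\Omega=e_i$ and $\pi(w_i)^*e_j=\ev{e_i,e_j}\Omega$ for all $i,j$.
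\end{lem}

\begin{proof}
The algebra $M_m(\fA)$ acts irreducibly on $\cH\otimes\bbC^m$. Writing $\delta_i$ for the standard basis of $\bbC^m$, Theorem \ref{thm:kadison} gives a contraction in $M_m(\fA)$ which sends $\Omega\otimes\delta_i$ to $e_i\otimes\delta_1$ for all $i$. Take its first row. The last identity holds because a contraction $W$ with $W\xi=\eta$ and $\norm{\xi}=\norm{\eta}$ satisfies $W^*\eta=\xi$.
\end{proof}

\section{Construction of selections}\label{sec:construction}

In this section we fix an orthonormal basis $(e_\gamma)_{\gamma\in\Gamma}$ of $\cH$ with $\{1,\dots,n\}\subset\Gamma$ and put $\be=(e_1,\dots,e_n)$. For $D\subset\Gamma$ let $P_D$ be the projection onto the closed span of the $e_\gamma$ with $\gamma\in D$, and let $P_D^\perp=1-P_D$. We say that $\y$ is \emph{supported in} $D$ if $P_D\y=\y$. In \S\ref{sec:linear} we solve $\pi(A)\be=\y$ linearly for $\y$ supported in a given finite set. These solutions are glued in \S\ref{sec:gluing} by means of the random sets of \S\ref{sec:random}, and in \S\ref{sec:main} we replace $\be$ by a variable tuple.

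\subsection{Almost orthogonal linear solutions}\label{sec:linear}
The elements $h_D$ in the next proof are a variant of the excising nets of Akemann, Anderson and Pedersen \cite{AAP}.

\begin{prop}\label{prop:linear}
For each finite $D\subset\Gamma$ there is a linear map $T_D$ from the tuples $\y\in\cH^n$ supported in $D$ to $\fA$ such that the following hold.
\begin{enumerate}[{\rm (i)}]
\item $\norm{T_D(\y)}\le\norm{\y}$ and $\pi(T_D(\y))\be=\y$.
\item $\pi(T_D(\y))^*e_\gamma=\be\y^*e_\gamma$ for all $\gamma\in D\cup\{1,\dots,n\}$.
\item If $\varnothing=D_0\subset D_1\subset\dots\subset D_K$ and each $\y_p$ is supported in $D_p\setminus D_{p-1}$, then
\[
\Norm{\sum_{p=1}^KT_{D_p}(\y_p)}\le\lambda_K\Bigl(\sum_{p=1}^K\norm{\y_p}^2\Bigr)^{1/2},\qquad\text{where }\lambda_K=4\sqrt{1+\log 2K}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix a unit vector $\Omega$ and elements $b_\gamma\in\fA$ with $\pi(b_\gamma)\Omega=e_\gamma$, and let $b_D$ be the row $(b_\gamma)_{\gamma\in D}$. Apply Lemma \ref{lem:row} to the vectors indexed by $D\cup\{1,\dots,n\}$, and let $w_D=(w_{D,\gamma})_{\gamma\in D}$ be the part of the resulting row indexed by $D$. Let $v$ be a row given by the same lemma for $e_1,\dots,e_n$. Define
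\[
r_D=8^{\abs{D}}\sum_{\gamma\in D}(b_\gamma-w_{D,\gamma})^*(b_\gamma-w_{D,\gamma}),\qquad
h_D=\Bigl(1+\sum_{D'\subset D}r_{D'}\Bigr)^{-1}\in\tilde\fA .
\]
Then $0\le h_D\le1$, $\pi(h_D)\Omega=\Omega$, and $h_D$ decreases as $D$ grows. Elements of $\tilde\fA$ multiply rows entry by entry. Since $h_D^{1/2}r_Dh_D^{1/2}\le1$, each entry of $(b_D-w_D)h_D^{1/2}$ has norm at most $8^{-\abs{D}/2}$. Therefore
\begin{equation}\label{eq:excision}
\norm{(b_D-w_D)h_D^{1/2}}\le2^{-\abs{D}}\qquad\text{and}\qquad\norm{b_Dh_D^{1/2}}\le2 .
\end{equation}
Identify a tuple $\y$ supported in $D$ with the scalar $D\times n$ matrix $(\ev{e_\gamma,y_j})$, and set
\[
T_D(\y)=w_D\,\y\,h_Dv^*=\sum_{\gamma\in D}\sum_{j=1}^n\ev{e_\gamma,y_j}\,w_{D,\gamma}h_Dv_j^* .
\]
Properties (i) and (ii) follow directly from Lemma \ref{lem:row} and $\pi(h_D)\Omega=\Omega$.

For (iii) we may discard the indices with $\y_p=0$, so that $\abs{D_p}\ge p$. After scaling we may write $\y_p=c_p\bu_p$ with $\norm{\bu_p}=1$, $c_p>0$ and $\sum c_p^2=1$. Abbreviate $h_p=h_{D_p}$ and $B_p=b_{D_p}\bu_p$. By \eqref{eq:excision}, the sum in (iii) differs from $\sum c_pB_ph_pv^*$ by at most $\sum2^{-p}c_p\le1$. Hence it is enough to prove
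\begin{equation}\label{eq:chain}
\Norm{\sum_pc_pB_ph_p}^2\le8(1+\log2K).
\end{equation}
Put $k_q=h_q-h_{q+1}\ge0$, where $h_{K+1}=0$. Put also $\nu_p=c_p^2+1/K$ and $\nu_{p,q}=\nu_p+\dots+\nu_q$ for $p\le q$. The row in \eqref{eq:chain} equals
\[
\sum_{p\le q}\bigl(\nu_{p,q}^{1/2}B_pk_q^{1/2}\bigr)\bigl(c_p\nu_{p,q}^{-1/2}k_q^{1/2}\bigr).
\]
By the Cauchy--Schwarz inequality for operators, its squared norm is at most
\[
\Norm{\sum_{p\le q}\nu_{p,q}B_pk_qB_p^*}\cdot\Norm{\sum_qk_q\sum_{p\le q}\frac{c_p^2}{\nu_{p,q}}} .
\]
The operator in the first factor is
\[
\sum_m\nu_m\sum_{p\le m}B_ph_mB_p^*=\sum_m\nu_m\,(b_{D_m}h_m^{1/2})\Bigl(\sum_{p\le m}\bu_p\bu_p^*\Bigr)(b_{D_m}h_m^{1/2})^* .
\]
The $\bu_p$ have disjoint supports, so the middle matrix is a contraction, and the first factor is at most $4\sum\nu_m=8$. For $p<q$ the inequality $1-1/s\le\log s$ gives $\nu_p/\nu_{p,q}\le\log(\nu_{p,q}/\nu_{p+1,q})$. Thus
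\[
\sum_{p\le q}\frac{c_p^2}{\nu_{p,q}}\le1+\log\frac{\nu_{1,q}}{\nu_q}\le1+\log2K .
\]
Since $\sum k_q\le1$, this bounds the second factor and proves \eqref{eq:chain}.
\end{proof}

\subsection{Random finite sets}\label{sec:random}
Let $a:\Gamma\to[0,\infty)$ have finite support. A \emph{sample of intensity $a$} is a random set $S\subset\Gamma$ which contains each $\gamma$ independently with probability $1-\exp(-a_\gamma)$. We write $S^\gamma=S\cup\{\gamma\}$. Conditioning on $S\setminus\{\gamma\}$ gives the Margulis--Russo formula
\begin{equation}\label{eq:russo}
\frac{\partial}{\partial a_\gamma}\bbE\,\psi(S)=\bbE\bigl[\psi(S^\gamma)-\psi(S)\bigr]
\end{equation}
for every Banach space valued function $\psi$ of finite sets.

The construction in the next lemma is Kuratowski's \cite{Kuratowski}. Ben-David, Hrube\v{s}, Moran, Shpilka and Yehudayoff \cite{BHMSY} used it in learning theory to capture most of a measure from a finite sample. For $\Gamma=\{1,2,\dots\}$ it reduces to $F(S)=\{1,\dots,\max S\}$.

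\begin{lem}\label{lem:hull}
Suppose $\abs{\Gamma}\le\aleph_d$ for an integer $d\ge0$. There is a map $F$ from the finite subsets of $\Gamma$ to themselves such that
\begin{enumerate}[{\rm (i)}]
\item $S\subset F(S)$, and $F(S^\gamma)=F(S)$ whenever $\gamma\in F(S)$;
\item if $S$ is a sample of any intensity $a$, then $\sum_{\gamma\notin F(S)}a_\gamma$ has $L^3$ norm at most $2(d+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction starting at $d=-1$, where $\abs{\Gamma}\le\aleph_{-1}$ means that $\Gamma$ is finite and we take $F(S)=\Gamma$. For $d\ge0$, well-order $\Gamma$ so that each $\Gamma_{<\alpha}=\{\gamma:\gamma<\alpha\}$ has cardinality at most $\aleph_{d-1}$, and let $F^\alpha$ be a map for $\Gamma_{<\alpha}$ given by the induction hypothesis. Put $F(\varnothing)=\varnothing$ and
\[
F(S)=\{\alpha\}\cup F^\alpha(S\cap\Gamma_{<\alpha}),\qquad\alpha=\max S .
\]
Property (i) is inherited from the $F^\alpha$. For (ii), let $Y$ be the $a$-mass of the points lying above all elements of $S$. If $Y>u$, then $S$ misses the shortest final segment of the support of $a$ whose mass exceeds $u$. Hence $\bbP(Y>u)\le\exp(-u)$, and $\norm{Y}_{L^3}\le6^{1/3}<2$. The event $\max S=\alpha$ is independent of $S\cap\Gamma_{<\alpha}$, so the mass missed by $F(S)$ below $\max S$ has $L^3$ norm at most $2d$.
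\end{proof}

The map $F$ need not be monotone, so we enlarge it. For finite $D$ let $G(D)=\bigcup_{S\subset D}F(S)$. This is a finite set containing $D$, and $G$ is monotone. Using the iterates of $G$, define
\[
F_k(S)=G^{k+1}(F(S))\quad\text{for }k\ge0,\qquad F_k(S)=\varnothing\quad\text{for }k<0 .
\]
If $S\subset F(S')$, and in particular if $S\subset S'$, then $F(S)\subset G(F(S'))$. Consequently
\begin{equation}\label{eq:nested}
S\subset F(S')\quad\Longrightarrow\quad
\begin{cases}F(S)\subset F_l(S')&\text{for }l\ge0,\\ F_k(S)\subset F_l(S')&\text{for }k<l.\end{cases}
\end{equation}

\subsection{Gluing the linear solutions}\label{sec:gluing}
We now solve $\pi(A)\be=\y$ for all $\y$ in the unit ball. The solution is allowed to depend on an auxiliary tuple $\x$, and we arrange that $\pi(A)^*\x$ is locally Lipschitz in the data. This will let us combine solutions without ever composing two maps that are merely $\varpi$-continuous.

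\begin{prop}\label{prop:gluing}
Suppose $\dim\cH\le\aleph_d$ for an integer $d\ge0$, and let $Z=\{(\x,\y)\in\cH^{2n}:\norm{\y}\le1\}$. There are maps $\Phi:Z\to\fA$ and $R:Z\to\cH^n$ and a constant $c\ge1$, depending only on $d$, such that for all $z=(\x,\y)\in Z$
\begin{equation}\label{eq:Phi}
\pi(\Phi(z))\be=\y,\qquad\pi(\Phi(z))^*\be=\be\y^*\be,\qquad\pi(\Phi(z))^*\x=\be\y^*\x+R(z),
\end{equation}
and such that $\norm{\Phi(z)}\le c$, $\norm{R(z)}_2\le c$, $m_\Phi(t)\le c\,\varpi(t)$ and $m_R(t)\le ct$.
\end{prop}

\begin{proof}
The finitely supported points form a dense convex subset of $Z$. It suffices to work on this subset and to extend by uniform continuity. The symbol $\lesssim$ hides constants depending only on $d$.

\emph{Step 1: the definition.} Given $z$, put $a_\gamma=\norm{P_{\{\gamma\}}z}_2^2$. Let $\zeta_\gamma$ be independent exponential random variables of mean one, and let $S_k=\{\gamma:4^ka_\gamma>\zeta_\gamma\}$ for $k\in\bbZ$. Then $S_k$ is a sample of intensity $4^ka$. The $S_k$ increase to the support of $a$, and the sets $D_k=F_k(S_k)$ increase by \eqref{eq:nested}. Put
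\[
\theta_k=\max\bigl(1,2^k\norm{P^\perp_{F(S_k)}z}_2\bigr)\quad\text{for }k\ge0,\qquad\theta_{-1}=1 .
\]
Lemma \ref{lem:hull} gives $\bbE\,\theta_k^6\lesssim1$. By H\"older's inequality, every product of at most six of the $\theta_k$ has expectation $\lesssim1$.

For $k\ge0$ and finite sets $S\subset S'$ define
\begin{align*}
\bv_k(S,S')&=P_{F_k(S')\setminus F_{k-1}(S)}\,\y,\\
\phi_k(S,S')&=T_{F_k(S')}\bigl(\bv_k(S,S')\bigr),\\
\chi_k(S,S')&=\bigl(\pi(\phi_k(S,S'))^*-\be\,\bv_k(S,S')^*\bigr)\x .
\end{align*}
By Proposition \ref{prop:linear} (ii), we may replace $\x$ by $P^\perp_{F_k(S')}\x$ in the last line. Thus, whenever $S\supset S_{k-1}$ and $S'\supset S_k$, it follows from \eqref{eq:nested}, together with $\norm{\y}\le1$ in the case $k=0$, that
\begin{equation}\label{eq:sizes}
\norm{\phi_k}\le\norm{\bv_k}\le2^{1-k}\theta_{k-1},\qquad
\norm{P^\perp_{F_k(S')}\x}_2\le2^{-k}\theta_k,\qquad
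\norm{\chi_k}_2\le4^{1-k}\theta_{k-1}\theta_k .
\end{equation}
Set $\Phi_k(z)=\bbE\,\phi_k(S_{k-1},S_k)$ and $R_k(z)=\bbE\,\chi_k(S_{k-1},S_k)$. Then $\norm{\Phi_k}\lesssim2^{-k}$ and $\norm{R_k}_2\lesssim4^{-k}$, so the sums $\Phi=\sum_{k\ge0}\Phi_k$ and $R=\sum_{k\ge0}R_k$ are bounded as required. The series $\sum_k\bbE\,\bv_k(S_{k-1},S_k)$ telescopes to $\y$, and \eqref{eq:Phi} follows from Proposition \ref{prop:linear}.

\emph{Step 2: differentiation.} Along a segment of finitely supported points, $\Phi_k$ and $R_k$ are finite sums of smooth functions. A dot will denote the derivative at $z$ along such a segment, parametrized so that $\norm{\dot z}_2=1$. The pair $(S_{k-1},S_k)$ is distributed as $(B,B\cup B')$, where $B$ and $B'$ are independent samples of intensities $4^{k-1}a$ and $3\cdot4^{k-1}a$. So for $\psi=\phi_k$ or $\psi=\chi_k$, formula \eqref{eq:russo} shows that the derivative of $\bbE\,\psi(S_{k-1},S_k)$ is
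\begin{equation}\label{eq:derivative}
\bbE\,\dot\psi(S_{k-1},S_k)+4^{k-1}\,\bbE\sum_\gamma\dot a_\gamma\nabla_\gamma\psi .
\end{equation}
Here $\dot\psi$ is the derivative with the two sets held fixed, and
\begin{equation}\label{eq:nabla}
\nabla_\gamma\psi=\psi(S_{k-1}^\gamma,S_k^\gamma)+3\psi(S_{k-1},S_k^\gamma)-4\psi(S_{k-1},S_k).
\end{equation}

If $a_\gamma=0$ then $\dot a_\gamma=0$, and if $a_\gamma>0$ then $\gamma\in F(S_l)$ for all large $l$. For $l\ge0$ let $\Gamma_l$ be the random set of those $\gamma$ with $a_\gamma>0$ for which $l$ is the largest index with $\gamma\notin F(S_l)$. Let $\Gamma_{-1}=\varnothing$. By Lemma \ref{lem:hull} (i), $\nabla_\gamma\psi$ vanishes if $\gamma\in F(S_l)$ for all $l\ge\max(k-1,0)$. Hence only the points of the sets $\Gamma_{k+i}$ with $i\ge-1$ contribute to \eqref{eq:derivative}.

We claim that there are \emph{nonrandom} numbers $\varepsilon_l\ge0$, $l\ge-1$, such that
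\begin{equation}\label{eq:beta}
\beta_l:=\sum_{\gamma\in\Gamma_l}\abs{\dot a_\gamma}\le2^{-l}\theta_l^2\varepsilon_l\qquad\text{and}\qquad\sum_l\varepsilon_l^2\le16 .
\end{equation}
Take $\varepsilon_{-1}=0$. Regard $a$ as a measure, and let $r:(0,\infty)\to[0,\infty)$ be the decreasing rearrangement of $\gamma\mapsto\abs{\dot a_\gamma}/a_\gamma$ with respect to it. Since $\abs{\dot a_\gamma}\le2a_\gamma^{1/2}\norm{P_{\{\gamma\}}\dot z}_2$, we have $\norm{r}_{L^2}\le2$. For $l\ge0$ the measure of $\Gamma_l$ is at most $4^{-l}\theta_l^2$, and therefore
\[
\beta_l\le\int_0^{4^{-l}\theta_l^2}r\le\theta_l^2\int_0^{4^{-l}}r .
\]
We may thus take
\[
\varepsilon_l=2^l\int_0^{4^{-l}}r\le\sum_{m\ge l}2^{l-m}\norm{r}_{L^2(4^{-m-1},4^{-m})},
\]
and Young's convolution inequality completes the proof of \eqref{eq:beta}.

\emph{Step 3: the map $R$ is Lipschitz.} For fixed sets, $\chi_k$ is real bilinear in $(\x,\y)$, so \eqref{eq:sizes} gives $\norm{\dot\chi_k(S_{k-1},S_k)}_2\lesssim2^{-k}(\theta_{k-1}+\theta_k)$. By \eqref{eq:sizes}, \eqref{eq:derivative} and \eqref{eq:beta},
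\[
\norm{\dot R_k}_2\lesssim2^{-k}+\sum_{l\ge k-1}2^{-l}\,\bbE\bigl[\theta_l^2\theta_{k-1}\theta_k\bigr]\lesssim2^{-k}.
\]
Summing over $k$ yields $m_R(t)\lesssim t$.

\emph{Step 4: the modulus of $\Phi$.} We show that for every $K\ge1$
\begin{equation}\label{eq:partial}
\Norm{\sum_{k=0}^{K-1}\dot\Phi_k}\lesssim\lambda_K .
\end{equation}
The first terms of \eqref{eq:derivative} add up to the expectation of $\sum_{k<K}T_{D_k}(P_{D_k\setminus D_{k-1}}\dot\y)$. By Proposition \ref{prop:linear} (iii), this sum has norm at most $\lambda_K\norm{\dot\y}_2\le\lambda_K$.

For the second terms, fix the values of the $\zeta_\gamma$, an integer $i\ge-1$, and one of the three summands in \eqref{eq:nabla}. For $\gamma\in\Gamma_{k+i}$, write this summand without its coefficient as $\phi_k(S,S')=T_{D_{k,\gamma}}(\bv_{k,\gamma})$, where $D_{k,\gamma}=F_k(S')$. We have $S_{k-2}\subset S$, and $S'\subset S_k^\gamma\subset F(S_{k+i+2})$ by the definition of $\Gamma_{k+i}$. By \eqref{eq:nested},
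\[
D_{k-2}\subset D_{k,\gamma}\subset D_{k+i+2},\qquad\text{and $\bv_{k,\gamma}$ is supported in }D_{k,\gamma}\setminus D_{k-2}.
\]
Let $I$ be the set of $k\in\{0,\dots,K-1\}$ with $\beta_{k+i}>0$ in a given residue class modulo $i+4$. For any choice of $\gamma_k\in\Gamma_{k+i}$, $k\in I$, the sets $D_{k,\gamma_k}$ and the tuples $\bv_{k,\gamma_k}$ then satisfy the hypothesis of Proposition \ref{prop:linear} (iii). Choosing the $\gamma_k$ independently with probabilities $\abs{\dot a_\gamma}/\beta_{k+i}$ exhibits
\[
\sum_{k\in I}4^{k-1}\sum_{\gamma\in\Gamma_{k+i}}\dot a_\gamma T_{D_{k,\gamma}}(\bv_{k,\gamma})
\]
as a convex combination of sums $\sum_{k\in I}T_{D_{k,\gamma_k}}(\pm4^{k-1}\beta_{k+i}\bv_{k,\gamma_k})$. By \eqref{eq:sizes} and \eqref{eq:beta}, its norm is at most
\[
2^{-i-1}\lambda_K\Bigl(\sum_{k\ge0}\varepsilon_{k+i}^2\,\theta_{k+i}^4\,\theta_{k-1}^2\Bigr)^{1/2}.
\]
As the $\varepsilon_l$ are not random, Jensen's inequality shows that the expectation of this bound is $\lesssim2^{-i}\lambda_K$. There are $i+4$ residue classes, and $\sum_{i\ge-1}(i+4)2^{-i}$ is finite. This proves \eqref{eq:partial}.

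Together with $\norm{\Phi_k}\lesssim2^{-k}$, we obtain $m_\Phi(t)\lesssim\lambda_Kt+2^{-K}$ for every $K$. The choice $K=\lceil\log_2(16+1/t)\rceil$ gives $m_\Phi(t)\lesssim\varpi(t)$.
\end{proof}

\subsection{Main results}\label{sec:main}
The passage to variable $\x$, and then to self-adjoint and unitary solutions, is algebraic.

\begin{thm}\label{thm:upper}
Suppose $\dim\cH\le\aleph_d$ for an integer $d\ge0$. There are locally $\varpi$-continuous selections $A:X\to\fA$ and $A_\sa:X_\sa\to\fA_\sa$. On the pairs with $\x^*\x=1$ and $\norm{\y}\le1$, both are bounded and $\varpi$-continuous with constants depending only on $d$.
\end{thm}

\begin{proof}
First let $\x^*\x=1$ and $\norm{\y}\le1$. Take $\Phi$, $R$ and $c$ from Proposition \ref{prop:gluing} and put
\[
\bu=c^{-1}R(2c^2\x,\x),\qquad J=1+(2c)^{-1}\Phi(0,\bu),\qquad Q=J^{-1}\Phi(2c^2\x,\x)^* .
\]
These are well defined because $\norm{\bu}\le1$ and $\norm{J-1}\le1/2$. By \eqref{eq:Phi},
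\[
\pi(\Phi(2c^2\x,\x))^*\x=\be+(2c)^{-1}\bu=\pi(J)\be ,
\]
so $\pi(Q)\x=\be$. Since $\bu$ is a Lipschitz function of $\x$, the element $Q$ is bounded and $\varpi$-continuous in $\x$. Hence $A(\x,\y)=\Phi(\x,\y)Q$ has the required properties.

Suppose in addition that $\x^*\y=\y^*\x$. The tuple
\[
\bw=\pi(\Phi(\x,\y))^*\x=\be\y^*\x+R(\x,\y)
\]
is Lipschitz in $(\x,\y)$ and has $\norm{\bw}\le2c$, and the matrix $\be^*\bw=\y^*\x$ is hermitian. Put $\bw'=(1-\frac12\be\be^*)\bw$ and $B=2c\,\Phi(0,\bw'/2c)$. Then \eqref{eq:Phi} gives $\pi(B+B^*)\be=\bw'+\be\bw'^*\be=\bw$. The self-adjoint element
\[
A_\sa(\x,\y)=\Phi(\x,\y)Q+Q^*\Phi(\x,\y)^*-Q^*(B+B^*)Q
\]
is bounded and $\varpi$-continuous in $(\x,\y)$, and it sends $\x$ to $\y+\pi(Q)^*\bw-\pi(Q)^*\bw=\y$. All constants so far are controlled by $c$.

For general $(\x,\y)\in X$, let $M=(\x^*\x)^{-1/2}$ and $\alpha=\max(1,\norm{\y M})$. Both are locally Lipschitz. We put $A(\x,\y)=\alpha A(\x M,\alpha^{-1}\y M)$, and extend $A_\sa$ by the same formula.
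\end{proof}

\begin{thm}\label{thm:unitary}
Let $\fA$ be unital, and suppose that there is a locally $\varpi$-continuous selection $A_\sa:X_\sa\to\fA_\sa$, as is the case when $\dim\cH<\aleph_\omega$. Then every point of $X_\un$ has a neighborhood carrying a locally $\varpi$-continuous selection with values in the unitary group $\Un(\fA)$. If $\cH$ is infinite-dimensional, this neighborhood can be all of $X_\un$. If $A_\sa$ is real analytic, these selections can be taken real analytic.
\end{thm}

\begin{proof}
Let $O$ be the open set of $(\x,\y)\in X_\un$ for which $\x+\y$ is injective. On $O$ the matrix $(\x+\y)^*i(\x-\y)=i(\y^*\x-\x^*\y)$ is hermitian, so we may define
\[
H=A_\sa(\x+\y,i(\x-\y)),\qquad U_0(\x,\y)=(1-iH)^{-1}(1+iH).
\]
Then $\pi(1+iH)\x=\pi(1-iH)\y$, so $U_0$ is a unitary selection on $O$, as regular as $A_\sa$. Given $(\x_0,\y_0)\in X_\un$, choose $W\in\Un(\fA)$ with $\pi(W)\x_0=\y_0$. Then $U_0(\pi(W)\x,\y)W$ is a selection near $(\x_0,\y_0)$.

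If $\cH$ is infinite-dimensional, identify it with $\cH\otimes\ell^2(\{1,2,\dots\})$ and define isometries by $V_1(\xi\otimes\delta_m)=\xi\otimes\delta_{2m}$ and $V_2(\xi\otimes\delta_m)=\xi\otimes\delta_{2m+1}$. They have orthogonal ranges and no eigenvectors. Hence for every $(\x,\y)\in X_\un$ the three arguments in
\[
U(\x,\y)=U_0(V_2\y,\y)\,U_0(V_1\x,V_2\y)\,U_0(\x,V_1\x)
\]
lie in $O$, and $U$ is the desired selection.
\end{proof}

\begin{rem}
In finite dimensions a global continuous unitary selection need not exist. For $\fA=M_3(\bbC)$ and $n=1$ it would trivialize the principal bundle $\Un(3)\to S^5$, whereas $\pi_4(\Un(3))=0$ and $\pi_4(\Un(2))\ne0$.
\end{rem}

\section{Obstructions to higher regularity}\label{sec:obstructions}

We now show that neither the modulus nor the bound on the dimension in Theorem \ref{thm:upper} can be improved. In \S\ref{sec:partial} we reduce both statements to a problem about a single vector. The modulus is treated in \S\ref{sec:chain} and \S\ref{sec:optimal}, and the dimension in \S\ref{sec:large}.

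\subsection{Partial sections}\label{sec:partial}

\begin{defn}
A \emph{partial section} consists of a closed subspace $\cK\subset\cH$ of finite codimension, a unit vector $\Omega\perp\cK$, and a map $f$ from the closed unit ball of $\cK$ to $\fA$ such that $P_\cK\pi(f(\xi))\Omega=\xi$ for all $\xi$. Here $P_\cK$ is the projection onto $\cK$.
\end{defn}

\begin{lem}\label{lem:partial}
Let $A$ be a selection on a neighborhood $O$ of $(\x,\y)$ in $X$, $X_\sa$ or $X_\un$. There is a partial section of the form $f=r^{-1}A\circ\iota$, where $r>0$ and $\iota$ is a smooth Lipschitz map into $O$ with $\iota(0)=(\x,\y)$.
\end{lem}

\begin{proof}
Let $\cK$ be the orthogonal complement of all $x_i$ and $y_i$, and put $\Omega=x_1/\norm{x_1}$ and $\Omega'=y_1/\norm{x_1}$. For $\xi\in\cK$ with $\norm{\xi}<1$ define
\[
y_i(\xi)=y_i+\ev{\Omega,x_i}\,\eta(\xi),
\]
where $\eta(\xi)=\xi$ in the cases of $X$ and $X_\sa$, and $\eta(\xi)=\xi+(\sqrt{1-\norm{\xi}^2}-1)\Omega'$ in the case of $X_\un$. In the first two cases $\x^*\y(\xi)=\x^*\y$. In the third, we have changed the isometry $x_i\mapsto y_i$ only by replacing the image $\Omega'$ of $\Omega$ by the unit vector $\sqrt{1-\norm{\xi}^2}\,\Omega'+\xi$, and the result is again an isometry. Thus $\iota(\xi)=(\x,\y(r\xi))$ maps the unit ball of $\cK$ into $O$ for small $r$, and $P_\cK\pi(A(\iota(\xi)))\Omega=P_\cK(\Omega'+\eta(r\xi))=r\xi$.
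\end{proof}

\subsection{A finite spin chain}\label{sec:chain}
Index the standard basis $(e_s)$ of $(\bbC^2)^{\otimes N}$ by the subsets $s\subset\{1,\dots,N\}$, so that $e_\varnothing$ is the vacuum.

\begin{lem}\label{lem:chain}
Let $N\ge4$ be even. For each nonempty $s\subset\{1,\dots,N\}$ let $b_s$ be an operator on $(\bbC^2)^{\otimes N}$ which acts only on the first $\max s$ factors and satisfies $\ev{e_s,b_se_\varnothing}=1$. If $\norm{\sum c_sb_s}\le L(\sum\abs{c_s}^2)^{1/2}$ for all complex $c_s$, then $L\ge\frac1{16}\sqrt{\log(N/2)}$.
\end{lem}

\begin{proof}
For $u$ in the torus $\mathbb{T}^N$ put $u^s=\prod_{j\in s}u_j$ and $U_ue_s=u^se_s$. Replacing each $b_s$ by $\int\overline{u^s}\,U_ub_sU_u^*\,du$ preserves all hypotheses. Afterwards $\ev{e_x,b_se_{s'}}=0$ unless $x$ is the disjoint union of $s$ and $s'$. Since $b_s$ acts only on the first $\max s$ factors, we get
\begin{equation}\label{eq:rules}
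b_se_{s'}=0\quad\text{if }s\cap s'\ne\varnothing,\qquad b_se_{s'}=e_{s\cup s'}\quad\text{if }\max s<\min s' .
\end{equation}
We shall test on sets so dense that no other case occurs. Let $\cS$ consist of the sets $s\ni1$ which contain more than half of $\{k,\dots,\max s\}$ for every $1\le k\le\max s$. Let $\cS'$ be the image of $\cS$ under the reflection $j\mapsto N+1-j$. If $s\in\cS$, $s'\in\cS'$ and $\min s'\le\max s$, then both sets contain more than half of $\{\min s',\dots,\max s\}$, so they intersect.

Put $M=N/2-1$ and $\ell=\sum_{m=1}^M1/m\ge\log(N/2)$. Define a probability distribution $p$ on the positive integers by $p_{m+1}=1/(4\ell m^2)$ for $1\le m\le M$, with the remaining mass at $1$. Let $\tau_1,\tau_2,\dots$ be independent with law $p$, so that $\bbE(\tau_1-1)=1/4$, and let $\cR=\{0,\tau_1,\tau_1+\tau_2,\dots\}$. For $l\ge0$ let $g_l$ be the probability that $l\in\cR$ and that $\cR$ contains more than half of $\{0,\dots,m\}$ for every $0\le m\le l$.

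We claim that $g_l\ge1/2$. Decomposing according to the last point of $\cR$ before $l$ gives
\[
\bbP(l\notin\cR)=\sum_{j<l}\bbP(j\in\cR)\,\bbP(\tau_1>l-j)\le\sum_{m\ge1}\bbP(\tau_1>m)=\frac14 .
\]
If $\cR$ has exactly $i$ points in $\{0,\dots,m\}$, then $m+1\le\tau_1+\dots+\tau_i$. So the density condition holds unless $\frac1i\sum_{j\le i}(\tau_j-1)\ge1$ for some $i$. By the weak $(1,1)$ maximal inequality for averages of independent identically distributed variables, this has probability at most $\bbE(\tau_1-1)=1/4$. The claim follows.

For a nonempty set $x=\{j_0<\dots<j_m\}$ let $W(x)=\prod_{i=1}^mp_{j_i-j_{i-1}}$. The weights $W(s)$ of the sets $s\in\cS$ with $\max s=j$ add up to $g_{j-1}$, and those of the sets $s'\in\cS'$ with $\min s'=k$ add up to $g_{N-k}$. Define
\[
B=\sum_{s\in\cS}\sqrt{W(s)}\,b_s,\qquad\xi=\sum_{s'\in\cS'}\sqrt{W(s')}\,e_{s'},\qquad\eta=\sum_{x\supset\{1,N\}}\sqrt{W(x)}\,e_x .
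\]
Then $\norm{B}\le L\sqrt N$, $\norm{\xi}\le\sqrt N$ and $\norm{\eta}^2=\bbP(N-1\in\cR)\le1$. If $\max s=j<k=\min s'$, then $W(s\cup s')=W(s)\,p_{k-j}\,W(s')$. Therefore \eqref{eq:rules} yields
\[
LN\ge\ev{\eta,B\xi}=\sum_{1\le j<k\le N}g_{j-1}\,g_{N-k}\sqrt{p_{k-j}}\ge\frac14\sum_{m=1}^M\frac{N-m-1}{2m\sqrt\ell}\ge\frac{N\sqrt\ell}{16}.\qedhere
\]
\end{proof}

\subsection{Optimality of the modulus}\label{sec:optimal}
Glimm's lemma \cite[11.2.1]{Dixmier} states that if $\fC\subset\fB(\cH)$ is a $C^*$-algebra containing $1$, then every state of $\fC$ which vanishes on $\fC\cap\fK(\cH)$ is a weak$^*$ limit of vector states. The following consequence is familiar from the proof of Voiculescu's theorem. We write $a_\cL$ for the compression of an operator $a$ to a subspace $\cL$.

\begin{lem}\label{lem:double}
Suppose $\pi(\fA)\cap\fK(\cH)=\{0\}$. Let $\cL\subset\cH$ be a finite-dimensional subspace, $\cK\subset\cH$ a closed subspace of finite codimension, $\mathcal F\subset\pi(\fA)$ a finite set, and $\varepsilon>0$. There is an isometry $V:\cL\to\cK\cap\cL^\perp$ such that, when $\cL\oplus V\cL$ is identified with $\cL\otimes\bbC^2$ by means of $V$,
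\[
\norm{a_{\cL\oplus V\cL}-a_\cL\otimes1}<\varepsilon\quad\text{for all }a\in\mathcal F .
\]
\end{lem}

\begin{proof}
Let $\fC=\pi(\fA)+\bbC1$. A compact operator $k\in\fC$ satisfies $k\,\pi(\fA)=\{0\}$, so $k=0$. Hence the state of $\fC$ given by a unit vector $\Omega$ extends to a state of $\fC+\fK(\cH)$ which vanishes on $\fK(\cH)$. By Glimm's lemma there is a weakly null net of unit vectors $\Omega_\lambda$ with $\ev{\Omega_\lambda,a\Omega_\lambda}\to\ev{\Omega,a\Omega}$ for all $a\in\fC$. Choose a linear map $b:\cL\to\fC$ with $b(\xi)\Omega=\xi$, and put $V_\lambda\xi=P_{\cK\cap\cL^\perp}b(\xi)\Omega_\lambda$. The projection has finite corank, so $\norm{V_\lambda\xi-b(\xi)\Omega_\lambda}\to0$. Thus, for $\xi,\eta\in\cL$ and $a\in\fC$,
\[
\ev{V_\lambda\xi,aV_\lambda\eta}\to\ev{\xi,a\eta},\qquad\ev{\xi,aV_\lambda\eta}\to0,\qquad\ev{V_\lambda\xi,a\eta}\to0 .
\]
In particular $V_\lambda^*V_\lambda\to1$, and $V=V_\lambda(V_\lambda^*V_\lambda)^{-1/2}$ works for large $\lambda$.
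\end{proof}

To linearize a section we average it over a box, following the idea by which Godefroy and Kalton \cite{GK} turn Lipschitz sections into linear ones. The box and the spin chain have to be built together, one site at a time.

\begin{prop}\label{prop:lower}
If $\pi(\fA)\cap\fK(\cH)=\{0\}$, then every partial section $(\cK,\Omega,f)$ satisfies
\[
\liminf_{t\to0}\,m_f(t)/\varpi(t)\ge1/300 .
\]
\end{prop}

\begin{proof}
Replace $f$ by $\pi\circ f$, which does not increase the modulus. We may assume that $f$ is uniformly continuous, since otherwise the lower limit is infinite. Let $N\ge4$ be even, put $\sigma_j=2^{-Nj}$, and fix $\varepsilon>0$ and $0<t\le\sigma_{N+1}$. Put $\Lambda=m_f(t)/t$. The domain of $f$ is convex, so
\begin{equation}\label{eq:coarse}
m_f(t')\le2\Lambda t'\quad\text{for all }t'\ge t .
\end{equation}

Let $u_s$, for $\varnothing\ne s\subset\{1,\dots,N\}$, be independent and uniformly distributed in $[0,1]$. For a continuous function $g$ of these variables write
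\[
\Delta_s[g]=\sigma_{\max s}^{-1}\,\bbE\bigl[g|_{u_s=1}-g|_{u_s=0}\bigr].
\]
We construct orthonormal vectors $e_s$ and operators $a_s\in\pi(\fA)$ recursively, starting from $e_\varnothing=\Omega$. Suppose that this has been done for the subsets of $\{1,\dots,j-1\}$, and let $\cL_{j-1}$ be the span of the corresponding vectors. Apply Lemma \ref{lem:double} to $\cL_{j-1}$, $\cK$, $\varepsilon$ and the operators $a_s$ defined so far, and put $e_{s\cup\{j\}}=Ve_s\in\cK$. Then define
\[
Z_j=\sum_{\varnothing\ne s\subset\{1,\dots,j\}}\sigma_{\max s}\,u_se_s,\qquad a_s=\Delta_s[f(Z_j)]\quad\text{for }\max s=j .
\]
This makes sense because $\norm{Z_j}\le2^{N/2}\sigma_1\le1/4$. As $f$ is a partial section, $\ev{e_s,a_s\Omega}=\Delta_s[\ev{e_s,Z_j}]=1$. Identify $\cL_N$ with $(\bbC^2)^{\otimes N}$, and let $b_s=(a_s)_{\cL_{\max s}}\otimes1$. These operators are of the kind considered in Lemma \ref{lem:chain}, and by construction
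\begin{equation}\label{eq:close}
\norm{(a_s)_{\cL_N}-b_s}\le N\varepsilon .
\end{equation}

For $\eta$ in the real span of the $e_s$ with $s\ne\varnothing$, and $\norm{\eta}<1/2$, put $\bar f(\eta)=\bbE f(Z_N+\eta)$. This is the average of a continuous function over a translated box, so $\bar f$ is continuously differentiable, with partial derivatives $\partial_s\bar f(\eta)=\Delta_s[f(Z_N+\eta)]$. If $\norm{\eta}\le t$ and $j=\max s$, then $\norm{Z_N+\eta-Z_j}\le2\cdot2^{N/2}\sigma_{j+1}$, and \eqref{eq:coarse} gives
\[
\norm{\partial_s\bar f(\eta)-a_s}\le2\sigma_j^{-1}\cdot4\Lambda\,2^{N/2}\sigma_{j+1}=8\Lambda\,2^{-N/2}.
\]
Let $c=\sum c_se_s$ be a unit vector in this real span, so that $\sum\abs{c_s}\le2^{N/2}$. Integrating along the segment from $0$ to $tc$, we find
\[
\Norm{\sum c_sa_s}\le t^{-1}\norm{\bar f(tc)-\bar f(0)}+8\Lambda\le9\Lambda .
\]
For complex unit vectors the bound is therefore $9\sqrt2\,\Lambda\le13\Lambda$. By \eqref{eq:close}, Lemma \ref{lem:chain} applies with $L=13\Lambda+2^{N/2}N\varepsilon$. Since $\varepsilon$ was arbitrary,
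\[
\frac{m_f(t)}{t}\ge\frac{\sqrt{\log(N/2)}}{208}\quad\text{whenever }0<t\le2^{-N(N+1)} .
\]
As $t\to0$, the largest admissible even $N$ satisfies $\log N\sim\frac12\log\log(1/t)$. The result follows because $208\sqrt2<300$.
\end{proof}

\begin{thm}\label{thm:lower}
Suppose $\pi(\fA)\cap\fK(\cH)=\{0\}$, and let $A$ be a selection on a nonempty open subset of $X$, $X_\sa$ or $X_\un$. Then $\liminf_{t\to0}m_A(t)/\varpi(t)>0$, and $A$ is differentiable at no point.
\end{thm}

\begin{proof}
Take $f=r^{-1}A\circ\iota$ from Lemma \ref{lem:partial} at any point of the domain, and let $L\ge1$ be a Lipschitz constant for $\iota$. Then $m_A(Lt)/\varpi(Lt)\ge rL^{-1}m_f(t)/\varpi(t)$, and Proposition \ref{prop:lower} gives the first assertion. If $A$ were differentiable at the chosen point, the derivative of $f$ at $0$ would be a Lipschitz partial section, contrary to the same proposition.
\end{proof}

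\subsection{A spin system with many sites}\label{sec:large}
For a set $I$, the infinite tensor product $\fA_I=\bigotimes_{i\in I}M_2(\bbC)$ is simple. The GNS representation of its pure product vacuum state has an orthonormal basis $(e_s)$ indexed by the finite subsets of $I$, so its dimension is $\abs{I}$ when $I$ is infinite. We need Kuratowski's free set theorem \cite{Kuratowski}: if $\abs{I}\ge\aleph_{M-1}$ and $\varphi$ assigns a finite subset of $I$ to each subset of size $M-1$, then there is $W\subset I$ of size $M$ such that $i\notin\varphi(W\setminus\{i\})$ for all $i\in W$.

\begin{thm}\label{thm:large}
Let $\abs{I}\ge\aleph_\omega$. In the vacuum representation of $\fA_I$, no selection on a nonempty open subset of $X$, $X_\sa$ or $X_\un$ is uniformly continuous.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{lem:partial} gives a uniformly continuous partial section $(\cK,\Omega,f)$. We suppress $\pi$. After multiplying $f$ on the right by an element sending $e_\varnothing$ to $\Omega$, we have $\ev{\xi,f(\xi)e_\varnothing}=\norm{\xi}^2$ on the unit ball of $\cK$. Being uniformly continuous on a ball, $f$ is bounded, say by $L$. The set $I'=\{i:e_{\{i\}}\in\cK\}$ has countable complement in $I$.

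Fix an integer $M\ge2$. For $S\subset I'$ with $\abs{S}\le M$ put $\xi_S=M^{-1/2}\sum_{i\in S}e_{\{i\}}$, and choose $a_S\in\fA_I$, acting only on a finite set $\Lambda_S$ of sites, with $\norm{a_S-f(\xi_S)}\le1/M$. Apply the free set theorem in $I'$ to $\varphi(S)=I'\cap\bigcup_{S'\subset S}\Lambda_{S'}$. It gives $W\subset I'$ of size $M$ such that
\begin{equation}\label{eq:free}
\Lambda_S\cap W\subset S\quad\text{for all }S\subset W .
\end{equation}
For $\zeta\in\bbC$ with $\abs{\zeta}\le1$, let $\rho_\zeta$ be the vector state of $M_2(\bbC)$ in the direction $(1,\zeta/\sqrt M)$. Let $\omega_\zeta$ be the product state with factors $\rho_\zeta$ on $W$ and $\rho_0$ elsewhere. Put $a=f(\xi_W)$ and $\delta_M(\zeta)=\omega_\zeta(a)-\omega_0(a)$.

The state $\omega_\zeta$ is represented by the unit vector
\[
(1+\abs{\zeta}^2/M)^{-M/2}\sum_{s\subset W}(\zeta/\sqrt M)^{\abs{s}}e_s=e_\varnothing+\zeta\xi_W+O(\abs{\zeta}^2),
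\]
with an absolute implied constant. Hence $\delta_M(\zeta)=\bar\zeta+\zeta\ev{e_\varnothing,a\xi_W}+O(L\abs{\zeta}^2)$, and for $0<r\le1$
\begin{equation}\label{eq:shift}
\delta_M(r)+i\,\delta_M(ir)=2r+O(Lr^2)\quad\text{uniformly in }M .
\end{equation}

On the other hand, fix $\zeta\neq0$. We have $\norm{\rho_\zeta-\rho_0}\le2M^{-1/2}$, so the Jordan decomposition of $\rho_\zeta-\rho_0$ yields states $\sigma,\sigma'$ of $M_2(\bbC)$ and $0\le q\le M^{-1/2}$ with
\[
(1-q)\rho_\zeta+q\sigma=(1-q)\rho_0+q\sigma'=:\rho .
\]
Let $\psi$ be the product state with factors $\rho$ on $W$ and $\rho_0$ elsewhere. Let $S$ be the random subset of $W$ which omits each point independently with probability $q$. Replacing the factors of $\omega_\zeta$ on $W\setminus S$ by $\sigma$ gives a random state with expectation $\psi$, and by \eqref{eq:free} this state agrees with $\omega_\zeta$ on $a_S$. Thus $\abs{\psi(a)-\omega_\zeta(a)}\le2\,\bbE\norm{a-a_S}$. The same holds for $\omega_0$, so
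\[
\abs{\delta_M(\zeta)}\le4/M+4\,\bbE\,m_f(\norm{\xi_W-\xi_S}).
\]
Now $\bbE\norm{\xi_W-\xi_S}^2=q\le M^{-1/2}$, while $m_f$ is bounded and tends to $0$ at $0$. Hence $\delta_M(\zeta)\to0$ as $M\to\infty$. For a small fixed $r$ this contradicts \eqref{eq:shift}.
\end{proof}

\section{The smooth case}\label{sec:smooth}

In this section $\omega$ is a pure state of $\fA$ and $(\cH,\pi,\Omega)$ is its GNS representation. Every nonzero irreducible representation arises in this way. We recall that if $\pi(\fA)$ contains one nonzero compact operator, then it contains all of them \cite[4.1.10]{Dixmier}.

\subsection{Complements of Gelfand ideals}
Together with Theorem \ref{thm:unitary}, the next result proves part (iii) of the theorem in the introduction.

\begin{thm}\label{thm:smooth}
The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\fN_\omega$ has a closed complement in $\fA$,
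\item there are real analytic selections $X\to\fA$ and $X_\sa\to\fA_\sa$,
\item some selection on an open subset of $X$, $X_\sa$ or $X_\un$ is differentiable at some point.
\end{enumerate}
They imply
\begin{enumerate}[{\rm (i)}]
\setcounter{enumi}{3}
\item $\fK(\cH)\subset\pi(\fA)$,
\end{enumerate}
and if $\cH$ is separable, then all four statements are equivalent.
\end{thm}

\begin{proof}
The map $A\mapsto\pi(A)\Omega$ is onto $\cH$ and has kernel $\fN_\omega$. So (i) says that there is a bounded linear $g:\cH\to\fA$ with $\pi(g(\xi))\Omega=\xi$.

(i) $\Rightarrow$ (iv). The restriction of $g$ to the unit ball of $\Omega^\perp$ is a Lipschitz partial section. By Proposition \ref{prop:lower}, $\pi(\fA)$ contains a nonzero compact operator.

(i) $\Rightarrow$ (ii). By (iv) there is $E\in\fA$ such that $\pi(E)$ is the projection onto $\bbC\Omega$. The bounded real bilinear map $\Theta(\y,\bu)=\sum_jg(y_j)Eg(u_j)^*$ satisfies $\pi(\Theta(\y,\bu))=\y\bu^*$. Put $\check\x=\x(\x^*\x)^{-1}$, so that $\check\x^*\x=1$. Then $\Theta(\y,\check\x)$ is a real analytic selection on $X$. On $X_\sa$ take $B+B^*$, where $B=\Theta(\y-\frac12\check\x\x^*\y,\check\x)$. It sends $\x$ to $\y-\frac12\check\x\x^*\y+\frac12\check\x\y^*\x=\y$.

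(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). Differentiating the map of Lemma \ref{lem:partial} at $0$, and multiplying on the right by a fixed element of $\fA$, we obtain a bounded real linear $g_0:\cK\to\fA$ with $P_\cK\pi(g_0(\xi))\Omega=\xi$. Passing to $\frac12(g_0(\xi)-ig_0(i\xi))$ makes it complex linear. Choose a linear $g_1$ on the finite-dimensional space $\cK^\perp$ with $\pi(g_1(\eta))\Omega=\eta$, and put
\[
g(\xi)=g_0(P_\cK\xi)+g_1\bigl(\xi-\pi(g_0(P_\cK\xi))\Omega\bigr).
\]

(iv) $\Rightarrow$ (i) for separable $\cH$. This follows from the Choi--Effros lifting theorem \cite{CE}, but a direct argument is short. Let $e_1,e_2,\dots$ be an orthonormal basis. Choose $H\in\fA_\sa$ with $\pi(H)e_j=e_j/j$, contractions $b_j\in\fA$ with $\pi(b_j)\Omega=e_j$, and disjointly supported continuous functions $\varphi_j:\bbR\to[0,1]$ with $\varphi_j(1/j)=1$. The elements $w_j=\varphi_j(H)b_j$ satisfy $\pi(w_j)\Omega=e_j$ and $\sum_{j\le m}w_jw_j^*\le1$ for all $m$. Hence $g(e_j)=w_j$ defines a linear contraction as required.
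\end{proof}

\begin{cor}
A separable $C^*$-algebra is of type~I if and only if the Gelfand ideals of all its pure states are complemented. In a simple $C^*$-algebra which is not isomorphic to the compact operators on a Hilbert space, none of them is complemented.
\end{cor}

\begin{proof}
By Glimm's theorem \cite[9.1]{Dixmier}, a separable $C^*$-algebra is of type~I exactly when (iv) holds in every nonzero irreducible representation. If $\fA$ is simple, then (iv) forces $\fA\cong\fK(\cH)$.
\end{proof}

\begin{rem}
Separability is needed for (iv) $\Rightarrow$ (i). Take uncountably many infinite sets $N_\gamma$ of positive integers with pairwise finite intersections, and isometries $v_\gamma$ of $\ell^2$ onto $\ell^2(N_\gamma)$. The operators $v_\gamma v_\delta^*$ are matrix units modulo $\fK(\ell^2)$. Together with $\fK(\ell^2)$ they span a dense subspace of a $C^*$-algebra $\fA$ with $\fA/\fK(\ell^2)\cong\fK(\cH)$, where $\cH$ is nonseparable. Countably many bounded functionals separate the points of $\fA$, but not those of $\cH$, so there is no bounded linear injection $\cH\to\fA$. For nonseparable $\cH$, the best modulus in case (iv) therefore depends on $\fA$ and not only on $\pi(\fA)$. We do not determine it algebra by algebra.
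\end{rem}

\subsection{Bundles over the pure state space}
Let $\sP_\omega(\fA)$ be the set of vector states of $\pi$, with the norm metric and the manifold structure of projective Hilbert space. For unital $\fA$, it is shown in \cite[\S3.2 \& \S4.3]{SMQ} that the map $\Un(\fA)\to\sP_\omega(\fA)$, $U\mapsto\omega(U^*\,\cdot\,U)$, and the family of ideals $\fN_\psi\subset\fA$ are locally trivial topological bundles.

\begin{cor}
Let $\fA$ be simple, unital and infinite-dimensional.
\begin{enumerate}[{\rm (i)}]
\item Every local section $s$ of $\Un(\fA)\to\sP_\omega(\fA)$ is nowhere differentiable and satisfies $\liminf_{t\to0}m_s(t)/\varpi(t)>0$. If $\dim\cH<\aleph_\omega$, there is a $\varpi$-continuous section near every point.
\item No map $\psi\mapsto\alpha_\psi$ from a neighborhood of $\omega$ to the bounded linear operators on $\fA$, with $\alpha_\omega=\mathrm{id}$ and $\alpha_\psi(\fN_\omega)\subset\fN_\psi$, is differentiable at $\omega$.
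\end{enumerate}
\end{cor}

\begin{proof}
The hypotheses imply $\pi(\fA)\cap\fK(\cH)=\{0\}$. For $\xi\in\cK=\Omega^\perp$ let $\psi_\xi$ be the state of the unit vector $\Psi_\xi=(\Omega+\xi)/\norm{\Omega+\xi}$. The map $\xi\mapsto\psi_\xi$ is the inverse of a chart and is bi-Lipschitz near $0$; see \cite[\S2.1]{SMQ}.

(i) By translating with a fixed unitary, it suffices to work near $\omega$. If $s$ is a section, then $\pi(s(\psi_\xi))\Omega$ is a unimodular multiple of $\Psi_\xi$. Hence $\abs{\omega(s(\psi_\xi))}=\norm{\Omega+\xi}^{-1}$, and $f(\xi)=s(\psi_\xi)/\omega(s(\psi_\xi))$ satisfies $\pi(f(\xi))\Omega=\Omega+\xi$. For small $r$, the map $r^{-1}f(r\,\cdot\,)$ is a partial section, and we conclude as in Theorem \ref{thm:lower}. Conversely, if $U$ is the selection of Theorem \ref{thm:unitary}, then $s(\psi_\xi)=U(\Omega,\Psi_\xi)$ is a $\varpi$-continuous section near $\omega$.

(ii) Suppose that $\xi\mapsto\alpha_{\psi_\xi}$ has derivative $\xi\mapsto\delta_\xi$ at $0$. For $a\in\fN_\omega$, differentiating $\pi(\alpha_{\psi_\xi}(a))(\Omega+\xi)=0$ gives $\pi(\delta_\xi(a))\Omega=-\pi(a)\xi$. Since $\fN_\omega$ is a nonzero left ideal and $\fA$ is simple and unital, there is a finite sum $1=\sum_ja_jb_j$ with $a_j\in\fN_\omega$ and $b_j\in\fA$. For $\xi\in\cK$ put
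\[
f(\xi)=-\sum_j\delta_{P_\cK\pi(b_j)\xi}(a_j).
\]
As $\pi(a_j)P_\cK=\pi(a_j)$, we get $\pi(f(\xi))\Omega=\xi$. Thus $f$ is a Lipschitz partial section, which contradicts Proposition \ref{prop:lower}.
\end{proof}

\end{document}
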